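\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\title{2-nerves for pseudoalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\K}{\mathscr K}
\newcommand{\R}{\mathscr R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Aug}{\mathbf{Aug}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Tam}{\mathbf{Tam}}
\newcommand{\NHom}{\mathbf{NHom}}
\newcommand{\NAlg}{\mathbf{NAlg}}
\newcommand{\Ps}{\mathbf{Ps}}
\newcommand{\PsAlg}{\textnormal{Ps-$T$-Alg}}
\newcommand{\Cosk}{\operatorname{Cosk}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ps}{_{\mathbf{ps}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
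\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newcommand{\proof}{\noindent{\sc Proof:} }
\def\endproof{~\hfill$\Box$\vskip 10pt}

\begin{document}
\maketitle

\begin{abstract}
Lack and Paoli embedded bicategories in simplicial categories by a strictly
fully faithful 2-nerve, determined its image, and compared it with
Tamsamani's weak 2-categories by a 2-adjunction and a biequivalence. We
extend these four results to the pseudoalgebras and pseudomorphisms of any
2-monad with arities, and so of any accessible 2-monad on a locally
presentable 2-category. In general the nerve must be augmented by the
underlying object. Over a presheaf base we determine exactly when the
augmentation can be dropped, and we show that it can always be avoided by
passing to a biequivalent 2-category of shapes. We obtain fully faithful
nerves over $\Theta_n$ and $\Delta^n$ for every $n$; the case $n=1$ is that
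of bicategories, and $n=2$ includes all Gray-categories. Finally, we prove
that the strict comparison with the whole category of Tamsamani
$n$-categories is possible only for $n\le2$, whichever algebraic notion of
weak $n$-category is used.
\end{abstract}

Our subject is the comparison, up to isomorphism rather than equivalence,
between algebraic and Segal-type descriptions of a weak structure.

The model for such a comparison is due to Lack and Paoli \cite{LP}. Let
$\NHom$ be the 2-category of bicategories, normal homomorphisms, and icons.
The 2-nerve of a bicategory $B$ is the simplicial category $\NHom([-],B)$,
and Theorems~3.7 and 7.1--7.3 of \cite{LP} say four things about it.
\begin{enumerate}[(i)]
\item The 2-nerve is fully faithful: it induces isomorphisms of
hom-categories.
\item Its image is described by Segal conditions together with unique
lifting conditions.
\item It has a left 2-adjoint defined on the weak 2-categories of Tamsamani
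\cite{Tamsamani}, and the unit is a pointwise equivalence.
\item It becomes a biequivalence once pseudonatural maps between Tamsamani
2-categories are allowed.
\end{enumerate}
The first three statements are not invariant under equivalence, so they do
not follow from a comparison of homotopy theories.

Strict theorems of this kind for weak morphisms have been proved one
structure at a time. Besides \cite{LP} there are the simplicial nerve of
Duskin \cite{Duskin}, the stratified nerve of Gurski \cite{Gurski-nerves},
the nerves studied by Watson \cite{Watson}, and Leinster's cellular nerve of
bicategories, which Campbell \cite{Campbell} proved to be fully faithful and
to have a left adjoint on 2-quasi-categories. For strict algebras and strict
morphisms there is a general result, the nerve theorem for monads with
arities \cite{Weber,BMW}, with enriched versions in \cite{BG,AM}. Its
$\infty$-categorical versions \cite{CH,HM} are analogues of (iv), but do not
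address (i)--(iii). Bourke \cite{Bourke}, following work of Makkai and of
Lack and Rosick\'y \cite{LR}, has shown that many 2-categories of weak
structures and pseudomorphisms are accessible. These therefore have small
dense subcategories, although accessibility does not by itself identify the
shapes or give a Segal condition.

We prove (i)--(iv) for the pseudoalgebras of an arbitrary 2-monad $T$ with
arities (Theorem~\ref{thm:main}). The 2-nerve of a pseudoalgebra consists of
the pseudomorphisms into it from the free algebras on the arities. One new
feature appears. The underlying graph of a bicategory is part of its
2-nerve, but the underlying object of a pseudoalgebra is in general
recorded only up to equivalence, and so we retain it as an {\em
augmentation}. Over a presheaf base, the unaugmented nerve is fully faithful
if and only if the unit of $T$ is bijective on objects at each representable
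(Theorem~\ref{thm:criterion}). This is a restrictive condition. It can be
avoided by adding to each free algebra two further algebras equivalent to
it: the resulting shapes are always dense (Theorem~\ref{thm:dense}).

For higher categories one can keep the usual shapes and normalize instead.
This gives (i)--(iv), with no augmentation, for $\Cat$-valued presheaves on
Joyal's $\Theta_n$ and on $\Delta^n$ (Theorem~\ref{thm:normal}). For $n=1$
we recover the results of \cite{LP}. For $n=2$ the algebraic side contains
the Gray-categories, and so every tricategory up to triequivalence. In
general it consists of $(n+1)$-dimensional structures whose cells of
dimension less than $n$ compose strictly.

One would like to remove this last restriction, and to have (i)--(iii) for
all Tamsamani $n$-categories and a fully weak notion of $n$-functor. This is
impossible for every $n\ge3$ (Theorem~\ref{thm:nogo}). All that the proof
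uses about weak $n$-functors is that equivalences can be reversed. For the
trihomomorphisms of Garner \cite{Garner} we show in addition that no nerve
based on pasting schemes is even faithful. These obstructions concern the
strict statements only, and have no bearing on comparisons of homotopy
theories.

Section~\ref{sect:tools} sets out two tools. The 2-nerve is defined in
Section~\ref{sect:nerve} and its left adjoint is constructed in
Section~\ref{sect:adjoint}, leading to the main theorem in
Section~\ref{sect:main}. Sections~\ref{sect:dense} and~\ref{sect:normal}
treat the two ways of removing the augmentation.
Section~\ref{sect:three}, on the obstructions, can be read on its own. For
2-monads we refer to \cite{BKP}.

\section{Arities and discrete isofibrations}\label{sect:tools}

Fix a locally small 2-category $\K$, a 2-monad $(T,\mu,\eta)$ on $\K$, and a
small full sub-2-category $\A$. Write $\nu Z:\A\op\to\Cat$ for the
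restriction of $\K(-,Z)$. Composites of 1-cells and whiskerings are written
by juxtaposition, and vertical composites of 2-cells with $\circ$. The
action of a presheaf is written $\xi\cdot h$. The terms ``fully faithful''
and ``dense'' have their strict, $\Cat$-enriched meaning.

We say that $T$ {\em has arities} $\A$ if the functor
\begin{equation}\label{eq:arities}
\K(T^mZ,Z')\to[\A\op,\Cat]\bigl(\nu Z,\K(T^m-,Z')\bigr),\qquad
f\mapsto(x\mapsto f\,T^mx)
\end{equation}
is invertible for all $Z$, $Z'$ and $0\le m\le3$. We assume this throughout.
For $m=0$ it says that $\A$ is dense, and in general that $T^m$ preserves
the canonical presentation of each $Z$ as a colimit of objects of $\A$.

The usual definition \cite{Weber,BMW}, read in the enriched sense, asks that
$\A$ be dense and that $\nu T$ preserve these colimits. This implies ours.
Indeed, it gives $\nu T\cong T'\nu$ with $T'$ cocontinuous, so that
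$\nu T^m\cong T'^m\nu$ preserves the colimits, and $\nu$ reflects them. Our
condition also holds if $\K$ is locally $\lambda$-presentable, $T$ preserves
$\lambda$-filtered colimits, and $\A$ is a skeleton of the
$\lambda$-presentable objects, for then each $T^m$ is the left Kan extension
of its restriction to $\A$.

Call the arities {\em tame} if, for $m=0,1$, every pseudonatural
transformation $\nu Z\to\K(T^m-,Z')$ is isomorphic to a 2-natural one.
Tameness is assumed only where stated.

The following lemma is used to construct 2-cells and to prove equations
between them.

\begin{lemma}\label{lem:cells}
Let $S:W\to\nu Z$ be 2-natural and a pointwise equivalence, and let
$f,g:T^mZ\to Z'$ with $m\le3$. Suppose given 2-cells
$\theta_\xi:f\,T^m(S\xi)\to g\,T^m(S\xi)$, natural in $\xi\in W(a)$, with
$\theta_{\xi\cdot h}=\theta_\xi\,T^mh$ for all $h:a'\to a$ in $\A$. Then
there is a unique $\theta:f\to g$ with $\theta\,T^m(S\xi)=\theta_\xi$ for
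all $\xi$. It is invertible if all the $\theta_\xi$ are.
\end{lemma}

\proof
Precomposition with a pointwise equivalence is bijective on modifications.
Now use \eqref{eq:arities}.
\endproof

As in \cite{LP}, a functor $p$ is a {\em discrete isofibration} if every
isomorphism $y\cong px$ lifts to a unique isomorphism $x'\cong x$. In
particular, an isomorphism sent by $p$ to an identity is an identity.

\begin{lemma}\label{lem:dif}
{\rm(a)} If $u$ is an equivalence of categories, and $p$ and $pu$ are
discrete isofibrations, then $u$ is invertible.

{\rm(b)} Let $c:Y\to W$ be a 2-natural transformation of $\Cat$-valued
2-functors whose components are discrete isofibrations. If $\phi:X\to Y$ is
pseudonatural and $c\phi$ is isomorphic to a 2-natural $\psi$, then $\phi$
is isomorphic to a 2-natural $\phi'$ with $c\phi'=\psi$.
\end{lemma}

\proof
(a) If $ux=ux'$, the isomorphism $x\cong x'$ over the identity is sent by
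$pu$ to an identity, so $x=x'$. Given $y$, choose $y\cong ux$ and lift its
image under $p$ to $x'\cong x$. Uniqueness of lifts along $p$ gives
$ux'=y$.

(b) Lifting the components of $c\phi\cong\psi$ gives functors $\phi'_a$ with
$c_a\phi'_a=\psi_a$, and isomorphisms $\phi_a\cong\phi'_a$. Transport the
pseudonaturality constraints along these. The new constraints are sent by
$c$ to those of $\psi$, and so are identities.
\endproof

\section{The 2-nerve of a pseudoalgebra}\label{sect:nerve}

It is convenient to name the data of a pseudoalgebra before imposing the
axioms. A {\em prealgebra} $B$ is an object $Z=UB$ with a 1-cell $b:TZ\to Z$
and invertible 2-cells $\alpha:b\,Tb\to b\mu$ and $\iota:b\eta\to1$. A {\em
premorphism} $B\to B'$ is a 1-cell $f:Z\to Z'$ with an invertible
$\bar f:b'\,Tf\to fb$. Premorphisms compose by
$\overline{fg}=f\bar g\circ\bar f\,Tg$, and a 2-cell of premorphisms is a
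2-cell $\theta:f\to g$ with
\begin{equation}\label{eq:2cell}
\theta b\circ\bar f=\bar g\circ b'\,T\theta.
\end{equation}
A premorphism is a {\em morphism} if
\begin{align}
f\alpha\circ\bar f\,Tb\circ b'\,T\bar f&=\bar f\mu\circ\alpha'\,T^2f,
\label{eq:M1}\\
f\iota\circ\bar f\eta&=\iota'f.\label{eq:M2}
\end{align}
Write $FZ$ for the free strict algebra $(TZ,\mu)$. A prealgebra is a {\em
pseudoalgebra} if $(b,\alpha):FZ\to B$ is a morphism and
$\alpha\,T\eta=b\,T\iota$; these are the usual associativity and unit
axioms. Pseudoalgebras, morphisms, and 2-cells form the 2-category
$\C=\PsAlg$.

\begin{lemma}\label{lem:pre}
{\rm(a)} A premorphism isomorphic to a morphism is a morphism.

{\rm(b)} Let $g$ be a morphism of prealgebras and $f$ a premorphism. Then
$fg$ is a morphism if and only if \eqref{eq:M1} holds for $f$ after
whiskering with $T^2g$, and \eqref{eq:M2} holds after whiskering with $g$.
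\end{lemma}

\proof
(a) Let $\theta:f\to g$ be an invertible 2-cell of premorphisms. If $L_f$ is
either side of \eqref{eq:M1}, then \eqref{eq:2cell} and interchange give
$\theta b\mu\circ L_f=L_g\circ b'\,Tb'\,T^2\theta$. For either side of
\eqref{eq:M2} they give $\theta\circ L_f=L_g\circ b'\eta\theta$.

(b) By interchange and the axioms for $g$, we have
$L_{fg}=f\bar g\mu\circ L_f\,T^2g$ for either side of \eqref{eq:M1}, and
$L_{fg}=L_f\,g$ for either side of \eqref{eq:M2}.
\endproof

By (a), each functor $\C(B,B')\to\K(UB,UB')$ is a discrete isofibration.

Let $\Theta$ be the Kleisli 2-category on $\A$. It has the objects of $\A$,
and $\Theta(a',a)=\K(a',Ta)$. It maps to $\C$ by sending $a$ to $Fa$ and $k$
to the strict morphism $k^\sharp=\mu\,Tk$. We write $X|_\A$ for the
restriction of $X:\Theta\op\to\Cat$ along the 2-functor $h\mapsto\eta h$.

An {\em augmentation} of $X$ is an object $Z$ of $\K$ with a 2-natural {\em
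Segal map} $S:X|_\A\to\nu Z$. Since $\A$ is dense, giving $S$ is the same as
giving functors $c:X(a)\to\K(Ta,Z)$ which are 2-natural in $a\in\Theta$. The
two are related by
$$(c\xi)k=S(\xi\cdot k),\qquad S\xi=(c\xi)\eta,\qquad
c(\xi\cdot k)=(c\xi)k^\sharp .$$
Augmented presheaves form a comma 2-category $\Aug$. A 1-cell is a 2-natural
$\phi:X\to X'$ together with $f:Z\to Z'$ such that $S\phi=fS$, or
equivalently $c\phi=fc$; the 2-cells are similar. We call an augmented
presheaf {\em Segal} if $S$ is a pointwise equivalence, and {\em strongly
Segal} if $S$ is an equivalence in $[\A\op,\Cat]$.

The {\em 2-nerve} of a pseudoalgebra $B$ is the presheaf $NB(a)=\C(Fa,B)$,
augmented by $Z=UB$, with $c$ the forgetful functor. This defines a
2-functor $N:\C\to\Aug$.

For $g\in NB(a)$, put $\sigma_g=\bar g\,T\eta:b\,T(Sg)\to cg$. Then
\begin{align}
\iota\,Sg&=\sigma_g\eta,\label{eq:unit}\\
\bar g\,Tk&=\sigma_{g\cdot k}\qquad\text{for }k:a'\to Ta,\label{eq:bar}\\
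\sigma_g\mu\circ\alpha\,T^2(Sg)&=\bar g\circ b\,T\sigma_g.\label{eq:assoc}
\end{align}
Here \eqref{eq:unit} is \eqref{eq:M2} whiskered with $\eta$, equation
\eqref{eq:bar} holds because $k^\sharp\eta=k$, and \eqref{eq:assoc} is
\eqref{eq:M1} whiskered with $T^2\eta$.

For $x:a\to Z$, let $\hat x:Fa\to B$ be the composite of $Fx$ and
$(b,\alpha)$. This is 2-natural in $a\in\A$. Equation \eqref{eq:assoc} says
that $\sigma_g$ is an isomorphism $\widehat{Sg}\cong g$ in $NB(a)$, and
$\iota x$ is an isomorphism $S\hat x\cong x$. Both families are
modifications, so we have:

\begin{proposition}\label{prop:necessary}
The 2-nerve of a pseudoalgebra is strongly Segal, and its maps $c$ are
discrete isofibrations.
\end{proposition}

\section{The pseudoalgebra of a Segal presheaf}\label{sect:adjoint}

In this section we read \eqref{eq:unit}--\eqref{eq:assoc} as definitions.
For bicategories, the resulting construction is an unbiased form of the one
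in \cite{Tamsamani} and \cite[Section~7]{LP}.

Let $X$ be Segal, with augmentation $Z$. A {\em composition} on $X$ is a
1-cell $b:TZ\to Z$ with invertible 2-cells $\sigma_\xi:b\,T(S\xi)\to c\xi$,
natural in $\xi\in X(a)$, such that $\sigma_{\xi\cdot h}=\sigma_\xi\,Th$ for
$h$ in $\A$.

A composition exists if $X$ is strongly Segal. For if $R$ is a 2-natural
equivalence inverse to $S$, then by \eqref{eq:arities} the transformation
$cR$ has the form $x\mapsto b\,Tx$, and $RS\cong1$ gives $\sigma$. If the
arities are tame then every Segal $X$ has a composition: take a
pseudonatural inverse $R$, and replace $cR$ by an isomorphic 2-natural
transformation.

Fix a composition. By Lemma~\ref{lem:cells} with $m=0$, there is a unique
invertible $\iota:b\eta\to1$ with $\iota\,S\xi=\sigma_\xi\eta$. Next fix
$\xi\in X(a)$, and apply the lemma with $m=1$ to the identity of $\nu(Ta)$.
This gives a unique invertible $\bar\xi:b\,T(c\xi)\to(c\xi)\mu$ with
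$\bar\xi\,Tk=\sigma_{\xi\cdot k}$ for all $k:a'\to Ta$. By uniqueness,
$\bar\xi$ is natural in $\xi$, and
$$\bar\xi\,T\eta=\sigma_\xi,\qquad
\overline{\xi\cdot k}=\bar\xi\,T(k^\sharp).$$
The lemma with $m=2$ now gives a unique invertible $\alpha:b\,Tb\to b\mu$
with
\begin{equation}\label{eq:defalpha}
\sigma_\xi\mu\circ\alpha\,T^2(S\xi)=\bar\xi\circ b\,T\sigma_\xi .
\end{equation}
We thus have a prealgebra $GX=(Z,b,\alpha,\iota)$ and premorphisms
$u\xi=(c\xi,\bar\xi):Fa\to GX$.

Each $u\xi$ is a morphism. By Lemma~\ref{lem:cells} we may check
\eqref{eq:M1} after whiskering with $T^2k$, for all $k:a'\to Ta$. The two
sides then become
$$\overline{\xi\cdot k}\circ b\,T\sigma_{\xi\cdot k}\qquad\text{and}\qquad
\sigma_{\xi\cdot k}\mu\circ\alpha\,T^2(S(\xi\cdot k)),$$
which agree by \eqref{eq:defalpha}. Similarly \eqref{eq:M2}, whiskered with
$k$, becomes the equation $\sigma_{\xi\cdot k}\eta=\iota\,S(\xi\cdot k)$
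defining $\iota$.

Next, $GX$ is a pseudoalgebra. By \eqref{eq:defalpha}, the composite of
$F(S\xi):Fa\to FZ$ with the premorphism $(b,\alpha):FZ\to GX$ is isomorphic
to $u\xi$. By Lemma~\ref{lem:pre}, therefore, $(b,\alpha)$ satisfies
\eqref{eq:M1} after whiskering with each $T^3(S\xi)$, and \eqref{eq:M2}
after whiskering with each $T(S\xi)$. So it is a morphism, by
Lemma~\ref{lem:cells}. Whiskering \eqref{eq:defalpha} with $T\eta$ gives
$$\sigma_\xi\circ\alpha\,T\eta\,T(S\xi)=\sigma_\xi\circ b\,T\iota\,T(S\xi),$$
from which the remaining axiom $\alpha\,T\eta=b\,T\iota$ follows.

The properties of $\bar\xi$ noted above make $u:X\to NGX$ 2-natural, and
with the identity of $Z$ it is a 1-cell of $\Aug$. Since $Su=S$, it is a
pointwise equivalence.

\begin{proposition}\label{prop:universal}
For every pseudoalgebra $B'$, the functor $\C(GX,B')\to\Aug(X,NB')$ sending
$f$ to $(Nf)u$ is an isomorphism.
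\end{proposition}

\proof
Let $(\phi,f):X\to NB'$. If $(f,\bar f)\,u\xi=\phi\xi$ for all $\xi$, then
whiskering the structure 2-cells with $T\eta$ gives
\begin{equation}\label{eq:deff}
f\sigma_\xi\circ\bar f\,T(S\xi)=\sigma_{\phi\xi}.
\end{equation}
By Lemma~\ref{lem:cells} there is exactly one $\bar f$ satisfying
\eqref{eq:deff}, and it is invertible. With this choice, for every
$k:a'\to Ta$ we have
$$\bigl(f\bar\xi\circ\bar f\,T(c\xi)\bigr)Tk
=f\sigma_{\xi\cdot k}\circ\bar f\,T(S(\xi\cdot k))
=\sigma_{(\phi\xi)\cdot k}=\overline{\phi\xi}\,Tk .$$
Hence $(f,\bar f)\,u\xi=\phi\xi$. Both $u\xi$ and $\phi\xi$ are morphisms,
so by Lemma~\ref{lem:pre}(b) the axioms for $(f,\bar f)$ hold after
whiskering with $T^2(c\xi)$ and $c\xi$ respectively. They then hold after
whiskering with $T^2(S\xi)$ and $S\xi$, and so they hold. The functors
$(Nf)u$ and $\phi$ also agree on arrows, since $c$ is faithful on $NB'$.
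This proves bijectivity on objects.

For the same reason, a 2-cell $(Nf)u\to(Ng)u$ in $\Aug$ is just a 2-cell
$\theta:f\to g$ in $\K$ such that each $\theta\,c\xi$ is a 2-cell of
morphisms $f\,u\xi\to g\,u\xi$. As $\bar\xi$ is invertible, this says that
\eqref{eq:2cell} holds after whiskering with each $T(c\xi)$. By
Lemma~\ref{lem:cells} that is equivalent to \eqref{eq:2cell} itself.
\endproof

If $X=NB$, with the composition $(b,\sigma)$ of Section~\ref{sect:nerve},
then \eqref{eq:unit}--\eqref{eq:assoc} show that $GX=B$ and that $u$ is the
identity. Thus $N$ is fully faithful.

\section{Pseudonatural maps and the nerve theorem}\label{sect:main}

Write $\Ps(X,Y)$ for the category of pseudonatural transformations and
modifications. For a pseudonatural $\psi:X\to\K(T-,Z')$ on $\Theta$, let
$\psi^0:X|_\A\to\nu Z'$ be given by $\psi^0\xi=(\psi\xi)\eta$.

\begin{lemma}\label{lem:restrict}
The functor $\Ps(X,\K(T-,Z'))\to\Ps(X|_\A,\nu Z')$ sending $\psi$ to
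$\psi^0$ is fully faithful.
\end{lemma}

\proof
Write $\psi_{\xi,k}:(\psi\xi)k^\sharp\to\psi(\xi\cdot k)$ for the
constraints of $\psi$, and put
$\kappa_{\xi,k}=\psi_{\xi,k}\eta:(\psi\xi)k\to\psi^0(\xi\cdot k)$. The
composition axiom for $\psi$ gives
\begin{equation}\label{eq:kappa}
\kappa_{\xi,k^\sharp l}=\kappa_{\xi\cdot k,l}\circ\psi_{\xi,k}\,l .
\end{equation}
A modification $\tau:\psi\to\psi'$ extending $\tau^0:\psi^0\to\psi'^0$ must
satisfy
$$\tau_\xi k=(\kappa'_{\xi,k})^{-1}\circ\tau^0_{\xi\cdot k}\circ
\kappa_{\xi,k}.$$
The right side is natural in $k$, and is compatible with 1-cells $h$ of
$\A$ by \eqref{eq:kappa} with $l=\eta h$. So it determines a unique
$\tau_\xi$, which is natural in $\xi$ and has $\tau_\xi\eta=\tau^0_\xi$. By
\eqref{eq:kappa}, the modification axiom at $k$ holds after whiskering with
every $l$, and so it holds.
\endproof

Now forget the augmentations, and let $\phi:NB\to NB'$ be pseudonatural.
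Suppose that $\phi|_\A$ is 2-natural or that the arities are tame. Then
$x\mapsto S\phi\hat x$ is isomorphic to $\nu f$ for some $f:UB\to UB'$.
Hence $(c\phi)^0=S\phi\cong fS=(fc)^0$, and so $c\phi\cong fc$ by
Lemma~\ref{lem:restrict}. By Lemma~\ref{lem:dif}(b), $\phi$ is isomorphic to
a 2-natural $\phi'$ with $c\phi'=fc$. The pair $(\phi',f)$ lies in $\Aug$,
and is therefore the nerve of a morphism.

Consider next a modification $\tau:Nf\to Ng$ between the underlying
transformations of two nerves. By Lemma~\ref{lem:cells} there is a unique
$\theta:f\to g$ in $\K$ with $S\tau=\theta S$. So $\tau$ underlies a unique
2-cell of $\Aug$, and comes from a unique 2-cell of $\C$. Thus the
unaugmented nerve is always locally fully faithful.

Let $\Seg^\A\ps$ be the following 2-category. Its objects are the presheaves
on $\Theta$ whose restriction is equivalent in $[\A\op,\Cat]$ to some
$\nu Z$. Its 1-cells are the pseudonatural transformations whose restriction
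to $\A$ is 2-natural, and its 2-cells are the modifications. Let $\Seg\ps$
consist of the presheaves admitting a Segal augmentation, all pseudonatural
transformations, and all modifications.

\begin{theorem}\label{thm:main}
Let $T$ be a 2-monad with arities $\A$.
\begin{enumerate}[\rm(i)]
\item The 2-nerve $N:\PsAlg\to\Aug$ is fully faithful.
\item An augmented presheaf is isomorphic to a 2-nerve if and only if it is
strongly Segal and each $c:X(a)\to\K(Ta,Z)$ is a discrete isofibration.
\item As a 2-functor into the strongly Segal objects of $\Aug$, the 2-nerve
has a left 2-adjoint $G$. The unit is a pointwise equivalence, and is the
identity on $Z$.
\item The 2-nerve induces a biequivalence $\PsAlg\to\Seg^\A\ps$.
\end{enumerate}
If the arities are tame, then ``strongly'' may be omitted in {\rm(ii)} and
{\rm(iii)}, and $\PsAlg\to\Seg\ps$ is also a biequivalence.
\end{theorem}

\proof
Parts (i) and (iii), including the tame case, were proved in
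Section~\ref{sect:adjoint}. The conditions in (ii) are necessary by
Proposition~\ref{prop:necessary}. If they hold, then $u:X\to NGX$ is
invertible by Lemma~\ref{lem:dif}(a).

We have just seen that the 2-functors into $\Seg^\A\ps$ and, in the tame
case, $\Seg\ps$ are local equivalences. The pointwise equivalence
$u:X\to NGX$ has a pseudonatural inverse, obtained by choosing adjoint
inverses to its components and taking mates. If $X$ is strongly Segal, then
$u|_\A$ is an equivalence in $[\A\op,\Cat]$, since $Su=S$. Choosing the
adjoint inverse in that 2-category makes the mates at 1-cells of $\A$
identities. So in both cases every object is equivalent to a nerve.
\endproof

\begin{remark}
The word ``strongly'' cannot always be omitted. Let $\K$ consist of
categories with an action of a non-trivial group $H$, let $\A$ consist of
the representable, and let $T=C_2\times-$, with $C_2$ the group of order
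two. Write $EH$ for the chaotic category on $H$, with $H$ acting by
translation. Take $X=EH+EH$, with $C_2$ exchanging the summands, and
$Z=1+EH$, with the evident $S$. Then $X$ is Segal, and $c:X\to Z\times Z$ is
an isomorphism onto two components, so a discrete isofibration. But there is
no $H$-map $Z\to X$, so this augmented presheaf is not a nerve.
\end{remark}

\section{Dense 2-categories of shapes}\label{sect:dense}

We first ask when the augmentation is redundant. Let $\K=[\G\op,\Cat]$ for a
small category $\G$, and suppose that $\A$ contains the representables,
which we identify with the objects of $\G$. Each $X:\Theta\op\to\Cat$ has a
{\em canonical} augmentation, with $Z=X|_\G$ and $(S\xi)h=\xi\cdot h$ for
$h:e\to a$. An augmentation is isomorphic to the canonical one just when
$S_e$ is invertible for all $e\in\G$. Between canonically augmented
presheaves, every 2-natural transformation or modification lifts uniquely to
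$\Aug$.

\begin{theorem}\label{thm:criterion}
In this situation, the unaugmented nerve $\PsAlg\to[\Theta\op,\Cat]$ is
fully faithful if and only if $\eta:e\to Te$ is pointwise bijective on
objects for every $e\in\G$. In that case every 2-nerve carries the canonical
augmentation.
\end{theorem}

\proof
If $\eta_e$ is pointwise bijective on objects, then $\K(\eta_e,Z)$ is a
discrete isofibration, with lifts given by conjugation. So for a nerve,
$S_e=\K(\eta_e,Z)c$ is both a discrete isofibration and an equivalence, and
is therefore invertible. Now apply Theorem~\ref{thm:main}(i).

For the converse, let $I$ be the chaotic category with two objects. Let
$D_e\in\K$ be the right Kan extension with $\K(W,D_e)\cong\Cat(W(e),I)$.
These hom-categories are chaotic and non-empty. So $D_e$ admits a
pseudoalgebra structure, and $\C(B,D_e)\cong\Cat(UB(e),I)$. In particular
$ND_e(a)\cong\Cat(\Theta(e,a),I)$, whence
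$$[\Theta\op,\Cat](NB,ND_e)\cong\Cat(NB(e),I).$$
Under these isomorphisms the nerve acts by precomposition with
$S_e:NB(e)\to UB(e)$. If the nerve is fully faithful, then $S_e$ must be
bijective on objects for every $B$. For $B=D_{e'}$, this $S_e$ is
restriction $\Cat((Te)(e'),I)\to\Cat(e(e'),I)$ along the $e'$-component of
$\eta_e$. So that component is bijective on objects.
\endproof

For $\K=\Cat$ the condition is that $T1$ have exactly one object, and it
fails already for monoidal categories. We now show that the failure can be
repaired without changing $\Theta$ up to biequivalence.

Let $\K$ be any 2-category with pseudocolimits of arrows. For $a\in\A$, let
$Ma$ be the universal object with
$$j:a\to Ma,\qquad i:Ta\to Ma,\qquad\lambda:j\cong i\eta,$$
and let $Pa$ be the universal object with
$$m_1:Ma\to Pa,\qquad i':Ta\to Pa,\qquad\gamma:m_1i\cong i'.$$
Both $i$ and $m_1$ are equivalences. Pseudoalgebra structure can be
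transported along equivalences \cite{KL}, so we may make them into
equivalences $Fa\to Ma\to Pa$ in $\C$. Let $\Theta^+$ be the full
sub-2-category of $\C$ on the objects $Fa$, $Ma$, and $Pa$. The 2-functor
$\Theta\to\Theta^+$ is a biequivalence, by
Proposition~\ref{prop:necessary} applied to the $Fa$.

\begin{theorem}\label{thm:dense}
Let $T$ be a 2-monad with arities on a 2-category with pseudocolimits of
arrows. Then $\Theta^+$ is dense in $\PsAlg$. A 2-functor
$Y:(\Theta^+)\op\to\Cat$ is isomorphic to one of the form $N^+B=\C(-,B)$ if
and only if it admits a 2-natural $c:Y\to\K(U-,Z)$, for some $Z$, whose
components are discrete isofibrations and whose restriction to $\Theta$ is
strongly Segal.
\end{theorem}

\proof
Consider $j^*:\C(Ma,B)\to\K(a,UB)$. It is isomorphic to $S\,\C(i,B)$, so is
an equivalence. It is the composite of the forgetful functor with
$\K(j,UB)$, so is an isofibration. Hence it is surjective on objects.

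Let $m_2:Ma\to Pa$ be induced by $(m_1j,\,i',\,\gamma\eta\circ m_1\lambda)$,
and let $\rho:m_1\cong m_2$ be given by $\rho j=1$ and $\rho i=\gamma$. Give
$m_2$ the morphism structure making $\rho$ a 2-cell of $\C$. We claim that
any isomorphism $\theta:g_1\to g_2$ in $\C(Ma,B)$ with $\theta j=1$ has the
form $h\rho$ for some $h:Pa\to B$ in $\C$. The triple
$(g_1,g_2i,\theta i)$ induces a 1-cell $h$ with $h\rho=\theta$ in $\K$.
Choose a morphism $h'$ with $h'm_1\cong g_1$ in $\C$. This isomorphism comes
from a unique $h'\cong h$ in $\K$, and transport along it makes $h$ a
morphism with $hm_1=g_1$ in $\C$. Now $h\rho$ and $\theta$ are lifts of the
same isomorphism with the same domain, so they are equal. This proves the
claim.

Let $\phi:N^+B\to N^+B'$ be 2-natural. For $\theta$ as in the claim,
$\phi(\theta)j=\phi(h)\rho j$ is an identity. It follows that
$j^*\phi_{Ma}$ factors through the surjective equivalence $j^*$, by a unique
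functor $f_a:\K(a,UB)\to\K(a,UB')$.

Let $D\in\Theta^+$, $g:D\to B$, and $k:a\to UD$. Choosing $m:Ma\to D$ in
$\C$ with $mj=k$, we find
$$f_a(gk)=\phi(gm)j=\phi(g)k .$$
The same calculation applies to 2-cells in either variable. Every
$x:a\to UB$ has the form $gj$, and likewise for 2-cells, so taking $k=jh$
shows that $f_a$ is 2-natural in $a\in\A$. It is therefore induced by some
$f:UB\to UB'$, and $U\phi(g)=f\,Ug$ for all $g$. By
Theorem~\ref{thm:main}(i), $f$ has a unique morphism structure such that
$\phi$ and $N^+f$ agree on $\Theta$. For general $D$, the morphisms
$\phi(g)$ and $fg$ have the same underlying 1-cell and agree after
composition with an equivalence $Fa\to D$, so they are equal. Thus
$\phi=N^+f$, and $f$ is unique since the $f_a$ were forced. Modifications
are determined by their restrictions to $\Theta$, so $N^+$ is locally fully
faithful by Section~\ref{sect:main}. This proves density.

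The conditions on $Y$ are necessary, with $c$ the forgetful functor. If they
hold, Theorem~\ref{thm:main}(ii) gives $Y|_\Theta\cong NB$ compatibly with
$c$. As $\Theta\to\Theta^+$ is a biequivalence, we obtain a pseudonatural
equivalence $v:Y\to N^+B$ with $cv\cong c$. By Lemma~\ref{lem:dif} we may
take $v$ to be 2-natural with $cv=c$, and then it is invertible.
\endproof

\section{Cellular and multisimplicial 2-nerves}\label{sect:normal}

Fix $n\ge1$. We treat two cases together. In the first, $\G$ is the globe
category $0\rightrightarrows1\rightrightarrows\cdots\rightrightarrows n$,
the monad $T$ is that for strict $n$-categories, and $\A$ consists of the
globular pasting schemes. Then $\Theta$ is Joyal's $\Theta_n$ \cite{Berger}.
In the second, $\G=(0\rightrightarrows1)^n$, the monad is that for strict
$n$-fold categories, and $\A$ consists of the rectangular grids. Then
$\Theta=\Delta^n$.

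Let $t$ be the top object of $\G$, that is, $n$ or $(1,\dots,1)$. It is the
domain of no non-identity map of $\G$. Let $\K$ be the full sub-2-category
of $[\G\op,\Cat]$ on those $Z$ with $Z(e)$ discrete for $e\ne t$. Both
monads are cartesian and familial (see \cite{Leinster,Weber}), so that
\begin{equation}\label{eq:familial}
(T^mZ)(e)=\coprod_{p\in(T^m1)(e)}\K(a_p,Z)
\end{equation}
with each $a_p\in\A$. If $e\neq t$ then $a_p$ has no top cells, and so this
formula makes $T$ a 2-monad on $\K$. Note also that a pasting scheme or grid
which admits a map to a representable is itself representable.

\begin{lemma}\label{lem:tame}
$T$ has tame arities $\A$.
\end{lemma}

\proof
Let $\psi:\nu Z\to\K(T^m-,Z')$ be pseudonatural. In terms of
\eqref{eq:familial}, put $f(p,x)=(\psi x)(p,1_{a_p})$. For $x:a\to Z$ and an
element $(p,h)$ of $T^ma$, the constraint of $\psi$ at $h$ gives an
isomorphism
\begin{equation}\label{eq:rectify}
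(\psi x)(p,h)\cong f(p,xh).
\end{equation}
This is an identity over any $e\neq t$. It follows that $f$ commutes with
the face maps, and so is a 1-cell $T^mZ\to Z'$. By the composition axiom for
$\psi$, the isomorphisms \eqref{eq:rectify} form a modification
$\psi x\cong f\,T^mx$. If $\psi$ is 2-natural they are identities, and the
formula for $f$, applied also to modifications, gives an inverse to
\eqref{eq:arities}.
\endproof

Call a morphism $f:B\to B'$ {\em normal} if $\bar f\,Tx$ is an identity for
all $x:e\to UB$ with $e\in\G$. Call a pseudoalgebra {\em normal} if $\iota$
is an identity and $\hat x:Fe\to B$ is normal for all such $x$. Strict
algebras and strict morphisms are normal, and normal morphisms compose. Let
$\NAlg$ be the locally full sub-2-category of $\C$ so obtained. Since the
$Ta$ are discrete, it contains $\Theta$ as a full sub-2-category. The {\em
normal 2-nerve} is the singular 2-functor of this inclusion:
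$$N_0B(a)=\NAlg(Fa,B)\subseteq NB(a).$$

For normal $B$ and $e\in\G$, the fully faithful functor
$S:N_0B(e)\to UB(e)$ is invertible. Indeed $S\hat x=x$, and for normal
$g:Fe\to B$ the isomorphism $\sigma_g:\widehat{Sg}\to g$ is an identity. So
$N_0B$ carries the canonical augmentation. Let $\E$ be the full subcategory
of $\Theta$ on the objects of $\G$; it is obtained from $\G$ by adding
degeneracies. Then $UB$ extends to a presheaf on $\E$, with
$x\cdot k=\hat xk$.

Let $f$ be a morphism between normal pseudoalgebras. For $k$ in $\E$, write
$f_{x,k}:(fx)\cdot k\to f(x\cdot k)$ for $\bar f\,(Tx)k$. Thus $f$ is normal
just when all the $f_{x,k}$ are identities. Axioms \eqref{eq:M1} and
\eqref{eq:M2} give
\begin{equation}\label{eq:cocycle}
f_{x,kl}=f_{x\cdot k,l}\circ(f_{x,k}\cdot l),\qquad f_{x,1}=1,
\end{equation}
where $kl$ is the composite in $\E$. For a 2-cell $\theta:f\to g$, equation
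\eqref{eq:2cell} gives
\begin{equation}\label{eq:gauge}
\theta_{x\cdot k}\circ f_{x,k}=g_{x,k}\circ(\theta_x\cdot k).
\end{equation}
The next argument is adapted from \cite[Proposition~6.1]{LP}.

\begin{lemma}\label{lem:normalize}
Every morphism $f:B\to B'$ between normal pseudoalgebras is isomorphic to a
normal one.
\end{lemma}

\proof
If the domain of $k$ is not $t$, then $f_{x,k}$ lies in a discrete category,
so is an identity. Any other $k\neq1_t$ factors as $ds$, where $s:t\to e'$
is a degeneracy and $e'\ne t$. Write $x\cdot d=y\cdot s'$, with $y$
non-degenerate and $s'$ a degeneracy or an identity. By \eqref{eq:cocycle},
$$f_{x,k}=f_{x\cdot d,s}=f_{y,s's}.$$
By the Eilenberg--Zilber lemma for reflexive globular sets or reflexive
$n$-fold graphs, the pair $(y,s's)$ depends only on the object $x\cdot k$.
We may therefore put $\theta_z=f_{x,k}^{-1}$ whenever $z=x\cdot k$ lies in
$UB(t)$ with $k\ne1_t$, and $\theta_z=1$ for all other objects $z$. These
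are the components of an isomorphism $\theta:f\to g$ in $\K$, along which we
transport the morphism structure. For $k$ as above, $\theta_x\cdot k$ is an
identity, since the action of $k$ factors through a discrete category. So
$g$ is normal, by \eqref{eq:gauge}.
\endproof

Hence $N_0B\to NB$ is a pointwise equivalence. Let $\Seg(\Theta)$ be the
full sub-2-category of $[\Theta\op,\Cat]$ on those $X$ such that $X(e)$ is
discrete for $e\ne t$ and the canonical augmentation is Segal. Let
$\Seg(\Theta)\ps$ have the same objects, with all pseudonatural
transformations. Write $\Cosk X$ for the right Kan extension of $X|_\E$ to
$\Theta$. Thus $\Cosk X(a)$ is the subcategory of $\K(Ta,X|_\G)$ formed by
the maps and 2-cells which respect the action of $\E$, and the unit
$X\to\Cosk X$ is given by $c$.

\begin{theorem}\label{thm:normal}
Let $\Theta$ be $\Theta_n$ or $\Delta^n$.
\begin{enumerate}[\rm(i)]
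\item The normal 2-nerve $N_0:\NAlg\to[\Theta\op,\Cat]$ is fully faithful.
\item $X$ is isomorphic to a normal 2-nerve if and only if it lies in
$\Seg(\Theta)$ and $X\to\Cosk X$ is pointwise a discrete isofibration.
\item $N_0:\NAlg\to\Seg(\Theta)$ has a left 2-adjoint. The unit is a
pointwise equivalence, and is invertible on $\E$.
\item $N_0:\NAlg\to\Seg(\Theta)\ps$ is a biequivalence.
\end{enumerate}
\end{theorem}

\proof
Let $X\in\Seg(\Theta)$. Choose a pseudonatural adjoint inverse $R$ of $S$
which at each representable is the strict inverse, with identity unit and
counit. Apply the proof of Lemma~\ref{lem:tame} to $cR$ to obtain a
composition. When $a$ is representable, so is every $a_p$ occurring in
\eqref{eq:rectify}, and the constraint used there is an identity. Hence
$\sigma_x$ is an identity for all $x\in X(e)$ with $e\in\G$.

By their definitions, $\iota$ is now an identity and every $u\xi$ is normal.
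Also $\hat x=ux$ for $x\in X(e)$, by \eqref{eq:defalpha}. So $GX$ is normal,
and $u$ lands in $N_0GX$. It is a pointwise equivalence and is invertible on
$\E$, since $Su=S$.

Let $B'$ be normal, and let $f:GX\to B'$ correspond to $\phi:X\to NB'$ under
Proposition~\ref{prop:universal}. If $f$ is normal then $\phi$ lands in
$N_0B'$. The converse follows from \eqref{eq:deff} with $\xi\in X(e)$. Both
$X$ and $N_0B'$ are canonically augmented, so
$$\NAlg(GX,B')\cong[\Theta\op,\Cat](X,N_0B'),$$
which proves (iii). For $X=N_0B$ we may use the composition restricted from
$NB$, for which the $\sigma_x$ are again identities. Then $GX=B$ and $u$ is
the identity, which proves (i).

By \eqref{eq:gauge}, transporting a normal morphism along an isomorphism
which respects the action of $\E$ gives a normal morphism. So the conditions
in (ii) are necessary. Conversely, $u$ identifies $\Cosk X$ with
$\Cosk N_0GX$, so if the conditions hold then $u$ is invertible by
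Lemma~\ref{lem:dif}(a).

In (iv), the 2-functor is a local equivalence by
Lemma~\ref{lem:normalize} and the tame case of Theorem~\ref{thm:main}. Every
object is equivalent to a nerve by (iii).
\endproof

For $n=1$ the pseudoalgebras are the unbiased bicategories. The usual
comparison with bicategories \cite[Sections~3.2 and 3.4]{Leinster} makes
$\NAlg$ 2-equivalent to $\NHom$, and $\Seg(\Delta)$ consists of the
Tamsamani 2-categories. We recover the results of \cite{LP} listed in the
introduction. In (ii), the 3-coskeletality required there is replaced by the
lifting condition in all degrees.

\begin{remark}
For $\Theta=\Theta_2$, every Gray-category gives an object of $\NAlg$. One
composes the 2-cells of each pasting scheme in some chosen order, and builds
$\alpha$ from interchange isomorphisms. The axioms hold by coherence for
Gray-categories \cite{Gurski-book}. Every tricategory is triequivalent to a
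Gray-category \cite{GPS}. The morphisms here preserve composition of 1-cells
strictly, and pasting of 2-cells up to coherent invertible 3-cells.
\end{remark}

Now take $\Theta=\Delta^n$. Regard a Tamsamani $(n+1)$-category as a functor
$X:(\Delta^n)\op\to\Cat$. Thus if $p_i=0$, the category $X(p)$ is discrete
and is constant in $p_{i+1},\dots,p_n$. Call $X$ {\em levelwise} if its
Segal maps in each of the $n$ directions are levelwise equivalences of
categories; for $n=1$ this is no restriction. Call $B\in\NAlg$ {\em
globular} if, whenever $e_i=0$, the face maps of $UB(e)$ in the directions
after $i$ are bijections.

\begin{corollary}
Theorem~\ref{thm:normal} restricts to the globular objects of $\NAlg$ and
the levelwise Tamsamani $(n+1)$-categories.
\end{corollary}

\proof
Pullbacks over discrete categories preserve equivalences. So if $X(p)$ is
discrete whenever some $p_i=0$, then $X$ lies in $\Seg(\Delta^n)$ just when
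its Segal maps in each direction are levelwise equivalences.

Let $X=N_0B$, and let $a$ be a grid with some side of length $0$. All top
cells of $Ta$ are degenerate, so $\Cosk X(a)$ is discrete, and $X(a)$ has no
non-identity isomorphisms. Hence $S$ is an isomorphism from $X(a)$ to the
discrete category $\K(a,UB)$. It follows that $X$ satisfies the constancy
conditions exactly when $B$ is globular. Finally, $UGX=X|_\G$, so $G$ sends
levelwise Tamsamani $(n+1)$-categories to globular objects.
\endproof

\section{Obstructions in dimension three}\label{sect:three}

Let $\Tam_n$ be the category of all Tamsamani $n$-categories, as a full
subcategory of $n$-fold simplicial sets. Suppose that some category of weak
$n$-categories and weak $n$-functors satisfied (i) and (iii) of the
introduction relative to $\Tam_n$, and that its equivalences could be
reversed. The nerves would then form a full reflective subcategory $\R$ of
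$\Tam_n$ such that
\begin{enumerate}[(R1)]
\item each unit $u_X:X\to LX$ is an $n$-equivalence;
\item if there is an $n$-equivalence $Y\to Y'$ between objects of $\R$, then
there is also one $Y'\to Y$.
\end{enumerate}
Condition (R2) is a minimal way of asking that the functors be weak. It
fails for strict $n$-functors, as Ara points out in a related context
\cite[Section~7]{Ara}. For $n=1$ we may take $\R=\Tam_1$, and for $n=2$ the
2-nerves of \cite{LP} form such an $\R$. From now on let $n\ge3$.

We use the following standard facts \cite{Tamsamani,MOPSV}. The
$n$-equivalences satisfy two-out-of-three. An $n$-category which is
$n$-equivalent to an $n$-groupoid is an $n$-groupoid. An $n$-equivalence of
$n$-groupoids induces a weak homotopy equivalence of geometric realizations,
and so an isomorphism on cohomology with coefficients in $\F$.

By the Eilenberg--Zilber theorem this cohomology is computed by the total
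complex of normalized cochains. These are the $\F$-valued functions on
multisimplices which vanish on those degenerate in some direction. If $Y$
has no non-degenerate multisimplex of total degree $j-1$, then its
$j$-cocycles are the same as its classes in $H^j$. In that case every
$j$-cocycle on $Y$ extends along any map $Y\to Y'$ inducing an isomorphism
on $H^j$.

Under the Dold--Kan correspondence, consider the 3-fold simplicial vector
spaces with the following triple complexes. Each has a copy of $\F$ in the
degrees listed and is zero elsewhere, and each arrow is an identity.
\begin{align*}
P:&\quad(1,1,0)\\
M:&\quad(1,1,0)\longleftarrow(2,1,0)\longrightarrow(2,0,0)\\
W:&\quad(1,1,1)\longleftarrow(2,1,1)\longrightarrow(2,1,0)
\end{align*}
We regard them as $n$-fold simplicial sets, constant in any remaining
variables. Let $i:P\to M$ be the inclusion. Let $\theta:M\to W$ be given by
the identity in degree $(2,1,0)$, and let $0:M\to W$ be the zero map. Then
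$\theta i=0i$.

All three objects are Tamsamani $n$-groupoids. The first is the strict nerve
of the 2-groupoid with one object, one 1-cell, and two 2-cells. For the
second, $M_0$ is a point and each $M_p$ is the nerve of a groupoid. The
cokernel of $i$ is acyclic in the second direction, so each $P_p\to M_p$ is
an equivalence, and the Segal condition for $M$ follows from that for $P$.
For the third, $W_{p,q,r}=(M_{p,r,0})^q$. So $W_p$ is the strict nerve of
the one-object 2-groupoid given by the group object $M_p$, and the Segal
maps of $W$ are induced by those of $M$.

For $Y\in\Tam_n$, maps $Y\to M$ correspond naturally to 2-cocycles on $Y$.
Indeed, such a map is a map of multicomplexes from the normalized chains of
$Y$ to the complex of $M$. Its component in degree $(2,1,0)$ is determined
by the components $z_{11}$ and $z_{20}$ in degrees $(1,1,0)$ and $(2,0,0)$.
Writing $\partial_j$ for the differential in the $j$th direction, the
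conditions on these are
$$z_{11}\partial_1=z_{20}\partial_2,\qquad
z_{11}\partial_j=0\ \ (j\ne1),\qquad z_{20}\partial_j=0\ \ (j\neq2).$$
By the constancy conditions, $Y$ has no other normalized chains of total
degree 2. So these equations say precisely that $(z_{11},z_{20})$ is a
cocycle.

Neither $P$ nor $M$ has a non-degenerate multisimplex of total degree 1, and
$P$ has just one of total degree 2. Thus $H^2(P)=\F$, generated by the
cocycle corresponding to $i$. Hence $H^2(M)=\F$, and the only maps $M\to M$
are the identity and zero.

The object $W$ has no non-degenerate multisimplex of total degree 2. It has
a 3-cocycle $w$, given by the linear projection from its normalized chains
to its triple complex, followed by the sum of the coordinates in degrees
$(1,1,1)$ and $(2,1,0)$. The cochain $\theta^*w$ takes the value 1 on an
element of $M$ representing the generator in degree $(2,1,0)$. So
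$\theta^*w\ne0$, whereas $0^*w=0$.

Suppose now that $\R$ exists. The non-zero 2-cocycle on $P$ extends along
$u_P$, which gives $q:LP\to M$ with $qu_P=i$. The map $Li$ is an
$n$-equivalence, so by (R2) there is an $n$-equivalence $s:LM\to LP$. The
composite $qsu_M:M\to M$ is non-zero on $H^2$, and is therefore the
identity. The maps $u_W\theta q$ and $u_W0q$ from $LP$ to $LW$ agree after
composition with $u_P$, so they are equal. Since $q$ is a split epimorphism,
$u_W\theta=u_W0$. But $w$ extends along $u_W$, and so $\theta^*w=0^*w$, a
contradiction. We have shown:

\begin{theorem}\label{thm:nogo}
For $n\ge1$, the category $\Tam_n$ has a full reflective subcategory
satisfying {\rm(R1)} and {\rm(R2)} if and only if $n\le2$.
\end{theorem}

One might give up the adjoint and ask only for a fully faithful nerve. This
requires weak functors which compose strictly, and for tricategories these
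were constructed by Garner \cite[Sections~2 and 3]{Garner}. His
homomorphisms $A\to B$ are the strict maps $QA\to B$, for a comonad $Q$
which is described as follows. The objects of $QA$ are those of $A$. Its
1-cells are the formal composites of generators $[f]$, one for each 1-cell
of $A$. Its 2-cells are freely generated by one cell $[\beta]:v\to v'$ for
each parallel pair of formal composites $v,v'$ and each 2-cell $\beta$
between their values in $A$. Its 3-cells are inherited from $A$.
Precomposition with a homomorphism $h:D\to A$ is precomposition with the
induced coalgebra map $h^\dagger:QD\to QA$, and this map sends generators to
generators.

Call a tricategory {\em linear} if any two of its objects are joined by a
1-cell in at least one direction. The objects of $\Theta_3$ are linear, as
is any tricategory triequivalent to one of them. So the final result rules
out not only the cellular nerve, but also any repair of it along the lines
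of Theorem~\ref{thm:dense}.

\begin{proposition}
In Garner's category of tricategories and homomorphisms, no family of linear
tricategories has a faithful singular functor.
\end{proposition}

\proof
Let $A$ be the free 2-category on a square
$$f:x\to y,\quad g:y\to z,\quad f':x\to y',\quad g':y'\to z,\quad
\beta:gf\to g'f',$$
with only identity 3-cells. Let $B$ be the strict 3-category with one
object, one 1-cell, $\F$ as its group of 2-cells, and a unique 3-cell
between any two 2-cells. A homomorphism $A\to B$ is then an arbitrary
$\F$-valued function on the generating 2-cells of $QA$. Let $\chi_0$ be
zero, and let $\chi_1$ be non-zero only at the generator
$[\beta]:[g][f]\to[g'][f']$.

Let $h:D\to A$ with $D$ linear, and suppose that $h^\dagger$ sends some
generator to this one. Its source and target are then composites of two
generating 1-cells, whose middle objects are sent to $y$ and $y'$. These
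middle objects are joined by a 1-cell of $D$, whereas $y$ and $y'$ are not
joined in $A$. So there is no such generator. Thus $\chi_0h=\chi_1h$ for
every $h$, although $\chi_0\ne\chi_1$.
\endproof

\end{document}
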